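\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dd}{\mathbf{d}}

\title{Localization of $U(1)$ gauge field on flat branes in asymptotic $AdS_5$ spacetime without fine-tuning or ghosts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{The curvature couplings used so far to localize a $U(1)$ gauge field on Randall-Sundrum-like branes either give the field a squared mass that changes sign, or make its kinetic term vanish far from the brane. We give a coupling that does neither. The five-dimensional Maxwell action is supplemented by a mass term for the dual potential, $\cM^2=\xi\max(-\cR,0)$, where $\cR$ is the scalar curvature. For every $\xi>0$ and every flat brane in asymptotic $AdS_5$ spacetime, symmetric or not, we prove that an exactly massless photon is localized. The number of photons is the number of connected components of the region $\cR\geq0$, which is never empty. We decompose all polarizations and exclude tachyons, ghosts and additional scalars. Charges in the core of the brane couple universally and obey Coulomb's law, with a relative correction $O(r^{-2\gamma})$ for every $\gamma<\sqrt{20\xi}$.}

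\begin{document}
\maketitle

\section{Introduction}

In the Randall-Sundrum model with an infinite extra dimension (RS-II) \cite{RS} and in its thick-brane versions \cite{Gremm}, a massless four-dimensional (4D) particle arises from a normalizable zero mode of a bulk field. The graviton and a massless scalar have such a mode \cite{RS,BG}. The $U(1)$ gauge field with the five-dimensional (5D) Maxwell action has none \cite{BG,Pomarol}. Most of the proposed remedies belong to two groups.

The first group adds a mass term \cite{GN}. In ref.~\cite{ZXZ}, Zhao, Xie and Zhong took the squared mass to be $-\cR/16$, with $\cR$ the 5D scalar curvature. They showed that the transverse zero mode is localized whenever the bulk is asymptotic $AdS_5$, and that the transverse spectrum has no tachyon. The coupling was also studied in ref.~\cite{ALTC}, and it was extended to the Ricci tensor \cite{FAL,Sui} and to the Kalb-Ramond field \cite{KR}. In these models the coefficients must obey an exact relation, and 5D gauge invariance is lost. Moreover, the squared mass is negative somewhere, which is the situation in which the longitudinal polarization of a Proca field is known to be a ghost \cite{HCP}.

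The second group keeps gauge invariance and multiplies the kinetic term by a function that vanishes at infinity. This can be a function of a scalar field \cite{KT,CHH,ZZ} or of $\cR$ \cite{ZX,LGWW}. The 5D gauge coupling then diverges away from the brane, and the function of $\cR$ must be adjusted to vanish at the asymptotic curvature. The Horndeski coupling of ref.~\cite{Germani} gives only quasi-localization when the bulk kinetic term is nonzero. In ref.~\cite{ZXFZ} a gauge-invariant coupling that does not refer to the $AdS$ radius was found, but its massive modes are tachyonic.

A different idea, due to Dvali and Shifman \cite{DS}, is that the gauge field is confined in the bulk and deconfined on the brane. Dubovsky and Rubakov \cite{DR} modeled this in flat space by a two-form with a prescribed mass profile. They found a light photon with universal charges, which becomes massless as the mass on the brane is sent to zero. Isozumi, Ohashi and Sakai \cite{IOS} obtained a massless photon from a two-form on a supersymmetric wall in flat space, with one parameter tuned.

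In this paper we combine the curvature-dependent mass of ref.~\cite{ZXZ} with the two-form description of ref.~\cite{DR}; neither ingredient is ours. The new observation is that $\cR$ must change sign on every brane. This is what makes the squared mass of ref.~\cite{ZXZ} negative, but it also lets the geometry itself produce a deconfined layer. For any value $\xi>0$ of the coupling in Eq.~\eqref{mass} below, and any warp factor obeying Eq.~\eqref{asym}, we prove the following.
\begin{enumerate}
\item[(i)] There are exactly $N\geq1$ localized massless photons, where $N$ is the number of connected components of $\{y:\cR(y)\geq0\}$.
\item[(ii)] The rest of the spectrum consists of two families of massive vector fields. All modes have positive energy, and there are no tachyons.
\item[(iii)] Charges in the deconfined layer obey Coulomb's law with a coupling that is independent of their profiles. The relative correction is $O(r^{-2\gamma})$ for all $\gamma<\sqrt{20\xi}$.
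\end{enumerate}
The kinetic term is canonical everywhere, and no parameter is related to the $AdS$ radii, which may differ on the two sides. To our knowledge no earlier curvature coupling has these properties together.

Section~\ref{sec2} introduces the action and proves (i). Statement (ii) is proved in section~\ref{sec3} and statement (iii) in section~\ref{sec4}. The last section summarizes the results and their limits.

\section{Localization of the gauge field by a dual mass term}\label{sec2}

We consider the metric
\begin{equation}
ds^2=a(y)^2\eta_{\mu\nu}dx^\mu dx^\nu+dy^2,\qquad a=e^{\alpha(y)},\qquad y\in\mathbb R,
\end{equation}
with signature $(-,+,+,+,+)$. A prime denotes $\partial_y$. We assume that $\alpha\in C^3$ and
\begin{equation}
\alpha'\to\mp k_\pm,\qquad \alpha''\to0\qquad (y\to\pm\infty),\qquad k_\pm>0. \label{asym}
\end{equation}
No reflection symmetry, energy condition or rate of convergence is assumed. The thin RS-II brane will be treated as a limit. The scalar curvature is
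\begin{equation}
\cR=-4(5\alpha'^2+2\alpha'')=-\frac{16}{5}\,a^{-5/2}\big(a^{5/2}\big)'' , \label{R}
\end{equation}
and it tends to $-20k_\pm^2$. If $\cR$ were nowhere positive, $a^{5/2}$ would be a positive convex function tending to zero at both ends, which is impossible. Hence \emph{$\cR$ is positive somewhere on every such background}.

It is useful to see first why the two groups of models above cannot simply be repaired. In both, the transverse zero mode obeys an equation of the form $-(K_2a^2\chi')'+Wa^2\chi=0$, and its norm is $\int K_1\chi^2dy$. Suppose that $W\geq0$ and that $K_1,K_2$ lie between positive constants. For a cutoff function $\theta$ the equation gives
\begin{equation}
\int a^2\big[K_2(\theta\chi)'^2+W\theta^2\chi^2\big]dy=\int a^2K_2\,\theta'^2\chi^2dy .
\end{equation}
For a normalizable $\chi$ the right side tends to zero as the cutoff is removed. Then $\chi$ is constant, and therefore zero.

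We instead start from the first-order form of Maxwell theory, with independent two-forms $\cF$ and $\cC$, and give a mass to $\cC$:
\begin{equation}
S=\int\Big(-\frac12\cF\wedge*\cF+\cF\wedge\dd\cC-\frac12\cM^2\,\cC\wedge*\cC\Big). \label{action}
\end{equation}
Here $\dd$ and $*$ are the 5D exterior derivative and Hodge star. We choose
\begin{equation}
\cM^2=\xi\max(-\cR,0),\qquad \xi>0. \label{mass}
\end{equation}
Where $\cR>0$, the field $\cC$ is a Lagrange multiplier. It imposes $\cF=\dd\mathcal A$, and Eq.~\eqref{action} is the ordinary gauge-invariant Maxwell action. Where $\cR<0$, eliminating $\cF$ leaves a canonically normalized massive two-form, which describes the confining phase \cite{DR}. Far from the brane its mass tends to $\nu k_\pm$, with
\begin{equation}
\nu=\sqrt{20\xi}.
\end{equation}
The action is quadratic in fields that vanish in the background, so they do not mix with metric fluctuations at linear order.

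We write $w(y)=\cM^2$, and we define the core $Z=\{w=0\}=\{\cR\geq0\}$ and its complement $\Omega=\{w>0\}$. The function $w$ is bounded, non-negative and locally Lipschitz. The core is compact and contains an interval. Let $N$ be its number of components; $N$ is finite if, for example, $\alpha$ is analytic.

Varying the action gives $\dd\cC=*\cF$ and $\dd\cF=-w*\cC$. Inside the core, $\cC$ is only a potential for $*\cF$. The physical fields are therefore $\cF$ and the restriction of $\cC$ to $\Omega$, and we take the field equations in the form
\begin{equation}
\dd{*\cF}=0,\qquad \dd\cF=-w*\cC\quad\text{everywhere},\qquad\quad \dd\cC=*\cF\quad\text{on }\Omega , \label{eom}
\end{equation}
in the sense of distributions.\footnote{For finite $N$ the potential in the core is recovered as follows. Write $*\cF=\dd\cC_0$ globally and $\cC-\cC_0=\dd\Lambda$ on each component of $\Omega$, and extend $\Lambda$ across $Z$. If a component of $Z$ is a single point, $\Lambda$ may jump there. This costs no energy, because $w=0$ at that point.}

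Let $d$ and $\star$ be the exterior derivative and Hodge star of 4D Minkowski space. For a 4D $p$-form $\omega$ we have $*\omega=(-1)^pa^{4-2p}dy\wedge\star\omega$ and $*(dy\wedge\omega)=a^{4-2p}\star\omega$. On two-forms $\star\star=-1$. We parametrize the fields as
\begin{equation}
\cF=F+\frac{dy\wedge E}{a^2},\qquad \cC=\star P+\frac{dy\wedge B}{wa^2},
\end{equation}
where $F,P$ are 4D two-forms and $E,B$ are 4D one-forms, all depending on $x$ and $y$. The fields $P$ and $B$ live on $\Omega$, and $wP$ and $B$ are extended by zero. Then Eqs.~\eqref{eom} become
\begin{align}
d{\star F}&=\star E', & d{\star E}&=0 &&\text{on }\mathbb R, \label{ea}\\
dF&=-\star B, & dE&=a^2(F'-wP) &&\text{on }\mathbb R, \label{eb}\\
d{\star P}&=\star E, & dB&=wa^2\star(P'-F) &&\text{on }\Omega. \label{ec}
\end{align}
The energy associated with time translations is
\begin{equation}
\mathcal E=\frac12\int d^3x\left[\int_{\mathbb R}\Big(|F|^2+\frac{|E|^2}{a^2}\Big)dy+\int_\Omega\Big(w|P|^2+\frac{|B|^2}{wa^2}\Big)dy\right], \label{energy}
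\end{equation}
where $|\cdot|^2$ is the sum of the squares of the independent components.

For the zero mode we take profiles multiplying a 4D field strength, as in refs.~\cite{DLS,IOS}:
\begin{equation}
F=\chi(y)f(x),\qquad P=\zeta(y)f(x),\qquad E=B=0,\qquad df=d{\star f}=0 .
\end{equation}
The field equations reduce to
\begin{equation}
\chi'=w\zeta\quad\text{on }\mathbb R,\qquad\quad \zeta'=\chi\quad\text{on }\Omega. \label{zero}
\end{equation}
The energy is the 4D Maxwell energy of $f$ multiplied by
\begin{equation}
I[\chi]=\int_{\mathbb R}\chi^2dy+\int_\Omega\frac{\chi'^2}{w}\,dy, \label{I}
\end{equation}
so the mode is localized when $I<\infty$.

We now prove that \emph{Eqs.~\eqref{zero} have exactly $N$ independent solutions with $I<\infty$}. Let $V$ be the space of locally absolutely continuous functions with $\chi'=0$ almost everywhere on $Z$ and $I[\chi]<\infty$. Since $w$ is bounded, $I$ controls the $H^1(\mathbb R)$ norm. Thus $V$ is a Hilbert space with squared norm $I$, and its elements are continuous and tend to zero at infinity. Let $V_0$ be the closed subspace of functions that vanish on $Z$. For $\phi\in V_0$, the truncation
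\begin{equation}
\phi_\epsilon=\mathrm{sgn}(\phi)\max(|\phi|-\epsilon,0) \label{trunc}
\end{equation}
has compact support in $\Omega$, and it converges to $\phi$ in $V$ by dominated convergence. After smoothing, it follows that $C_c^\infty(\Omega)$ is dense in $V_0$.

The first of Eqs.~\eqref{zero}, together with $I<\infty$, says that $\chi\in V$ and $\zeta=\chi'/w$. The second says that $\int(\chi\phi+\chi'\phi'/w)\,dy=0$ for all $\phi\in C_c^\infty(\Omega)$. The localized zero modes therefore form the orthogonal complement of $V_0$ in $V$. This complement is isomorphic to $V/V_0$, the space of restrictions of elements of $V$ to $Z$.

Every element of $V$ is constant on each component of $Z$. Conversely, a smooth step whose derivative has compact support in $\Omega$ contributes a finite amount to $I$. Using such steps we can pass from any value to any other across each gap of $Z$, and down to zero on the two outer half-lines. Hence $\dim V/V_0=N$. If $N$ is infinite, there are infinitely many gaps and the dimension is infinite too. This proves the claim. We will see in section~\ref{sec3} that there are no other massless modes, which completes the proof of (i).

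For a single core $Z=[y_-,y_+]$ we normalize the zero mode by $\chi_0=1$ on $Z$. Since $\chi_0$ is orthogonal to $V_0$, the 4D gauge coupling is
\begin{equation}
\frac1{e_4^2}=I[\chi_0]=\min\big\{I[\chi]:\ \chi\in V,\ \chi|_Z=1\big\}. \label{e4}
\end{equation}
For $\xi=5/16$ the zero mode is elementary on every such brane. By Eq.~\eqref{R}, the function $a^{5/2}$ solves $\zeta''=w\zeta$ outside the core. It is strictly convex there and decays, so its derivative does not vanish. We obtain
\begin{equation}
\chi_0(y)=\frac{(a^{5/2})'(y)}{(a^{5/2})'(y_\pm)}\quad\text{for }\pm(y-y_\pm)\geq0,\qquad
\frac1{e_4^2}=y_+-y_-+\frac{2}{5|\alpha'(y_+)|}+\frac{2}{5|\alpha'(y_-)|}.
\end{equation}

As an example, take the thick branes $\alpha=-b\ln\cosh(ky/b)$, $b>0$, of ref.~\cite{Gremm}. Their core is the interval $\sinh^2(ky/b)\leq2/(5b)$, so there is exactly one photon for every $\xi$. The RS-II model is the limit $b\to0$. We have $w\leq\nu^2k^2$, and $w\to\nu^2k^2$ uniformly on $|y|\geq\delta$ for each $\delta>0$. The first fact gives
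\begin{equation}
I[\chi_0]\geq\int\Big(\chi_0^2+\frac{\chi_0'^2}{\nu^2k^2}\Big)dy\geq\frac{2}{\nu k},
\end{equation}
where the last bound is attained only by $e^{-\nu k|y|}$. The second fact, with the trial functions $\min(1,e^{-\nu k(|y|-\delta)})$ in Eq.~\eqref{e4}, shows that the bound is approached. Thus in the RS-II limit
\begin{equation}
\chi_0=e^{-\nu k|y|},\qquad e_4^2=\frac{\nu k}{2}. \label{RS}
\end{equation}

\section{Excluding 4D tachyonic and ghost modes}\label{sec3}

We next decompose an arbitrary solution of finite energy. No gauge is fixed and no polarization is omitted. The energy \eqref{energy} singles out three Hilbert spaces of profiles:
\begin{equation}
\cH=L^2(\mathbb R,dy)\oplus L^2(\Omega,w\,dy),\qquad
\cH_1=L^2\Big(\mathbb R,\frac{dy}{a^2}\Big),\qquad
\cH_2=L^2\Big(\Omega,\frac{dy}{wa^2}\Big).
\end{equation}
The pair $X=(F,P)$ is a 4D two-form with values in $\cH$. The one-forms $E$ and $B$ take values in $\cH_1$ and $\cH_2$. We smear all fields with test functions of $x$, so that their 4D derivatives take values in the same spaces.

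Define operators $D_i$ from $\cH_i$ to $\cH$ by
\begin{equation}
D_1u=(u',\,u|_\Omega),\qquad D_2\phi=(\phi,\,\phi'/w),
\end{equation}
on the domains $\cH_1\cap H^1(\mathbb R)$ and $\cH_2\cap V_0$. Because $a$ and $w$ are bounded, both operators are closed. They are also densely defined and injective. The truncation \eqref{trunc} and smoothing show that $C_c^\infty(\mathbb R)$ and $C_c^\infty(\Omega)$, respectively, are dense in their domains in the graph norm. The adjoints are therefore
\begin{equation}
D_1^*(\chi,\zeta)=a^2(w\zeta-\chi'),\qquad D_2^*(\chi,\zeta)=wa^2(\chi-\zeta'),
\end{equation}
defined whenever these distributions belong to $\cH_1$ and $\cH_2$.

The two ranges are orthogonal, since
\begin{equation}
\langle D_1u,D_2\phi\rangle=\int(u'\phi+u\phi')\,dy=0 .
\end{equation}
Their common orthogonal complement is $\cH_0=\ker D_1^*\cap\ker D_2^*$. This is exactly the space of normalizable solutions of Eqs.~\eqref{zero}. Hence
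\begin{equation}
\cH=\cH_0\oplus\overline{\mathrm{ran}\,D_1}\oplus\overline{\mathrm{ran}\,D_2},\qquad \dim\cH_0=N. \label{split}
\end{equation}

The domains just chosen are forced by the field equations; they are not extra boundary conditions. Equation~\eqref{ea} gives $E'\in L^2$, so $E$ is in the domain of $D_1$. Applying $d$ to the second of Eqs.~\eqref{eb} and using the first gives
\begin{equation}
w\,dP=-\star B', \label{ed}
\end{equation}
so the components of $B$ belong to $V$ and are continuous. Suppose that one of them were nonzero at a point $y_*\in Z$. It would be nonzero in a neighborhood of $y_*$, and almost every point of this neighborhood would lie in $\Omega$. Since $w\leq C|y-y_*|$ there, the $\cH_2$ norm would diverge. Thus $B$ vanishes on $Z$ and is in the domain of $D_2$.

Equations \eqref{ea}--\eqref{ec} and \eqref{ed} now read
\begin{equation}
d{\star X}=\star D_1E,\qquad dE=-D_1^*X,\qquad dX=-\star D_2B,\qquad dB=-\star D_2^*X. \label{system}
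\end{equation}
The one equation not displayed, $d{\star E}=0$, follows by applying $d$ to the first of these, because $D_1$ is injective. So this system is equivalent to the field equations.

We use the polar decompositions $D_i=U_iM_i$. Here $U_i$ is unitary from $\cH_i$ onto $\overline{\mathrm{ran}\,D_i}$, and $M_i$ is the non-negative square root of
\begin{equation}
M_1^2=D_1^*D_1=a^2(-\partial_y^2+w),\qquad
M_2^2=D_2^*D_2=wa^2\big(1-\partial_y\,w^{-1}\partial_y\big). \label{M}
\end{equation}
For $a=1$ these reduce to the transverse and longitudinal operators of ref.~\cite{DR}. Both are self-adjoint and have trivial kernel. Writing $X=X_0+U_1X_1+U_2X_2$ according to Eq.~\eqref{split}, we find that the system \eqref{system} separates:
\begin{align}
dX_0&=0, & d{\star X_0}&=0, \label{s0}\\
dX_1&=0, & d{\star X_1}&=\star M_1E, & dE&=-M_1X_1, \label{s1}\\
d{\star X_2}&=0, & dX_2&=-\star M_2B, & dB&=-\star M_2X_2. \label{s2}
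\end{align}

Equations~\eqref{s0} describe $N$ free Maxwell fields. In its spectral representation each $M_i$ is multiplication by a mass $m$, and $m>0$ almost everywhere because the kernel is trivial. Put $A_1=-E/m$ and $A_2=-B/m$. Then Eqs.~\eqref{s1} and \eqref{s2} are equivalent to
\begin{equation}
X_1=dA_1,\qquad \star X_2=dA_2,\qquad d{\star dA_i}+m^2\star A_i=0 .
\end{equation}
These are Proca equations with $m^2>0$. Since the $U_i$ are isometries with orthogonal ranges, the energy \eqref{energy} becomes
\begin{equation}
\mathcal E=\frac12\int d^3x\Big[\|X_0\|^2+\sum_{i=1,2}\big(\|dA_i\|^2+\|M_iA_i\|^2\big)\Big],
\end{equation}
where the norms include the sum over components and the integral over the spectrum. Every term is the standard positive energy of a Maxwell or Proca field.

Therefore \emph{the theory consists of exactly $N$ massless photons and two families of massive vector fields, with no tachyon, ghost or further scalar}. This proves (ii). The two families account for the $3+3$ polarizations of a massive two-form in five dimensions.

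The arguments so far used only that $a$ is bounded and that $w$ is bounded, non-negative and locally Lipschitz, with compact zero set. Statements (i) and (ii) are therefore not tied to the function in Eq.~\eqref{mass}. Let $\cM^2$ be any non-negative, locally Lipschitz function of $\cR$ that vanishes at $\cR=0$ and is positive for $\cR<0$. Then $Z=\{w=0\}$ is non-empty because $\cR$ changes sign, and the number of photons is its number of components. Smooth functions are allowed. The polynomial $\cM^2\propto\cR^2$, for example, gives two photons on the branes of ref.~\cite{Gremm}.

One may also add a bare mass, $\cM^2=\max(m_0^2-\xi\cR,0)$. The photon stays exactly massless throughout the range $-20\xi\min(k_+^2,k_-^2)<m_0^2\leq\xi\max\cR$. What is essential is that $\cM^2$ vanishes somewhere. If $w>0$ everywhere, then $V=V_0$ and there is no photon.

\section{Recovering the 4D Coulomb law}\label{sec4}

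We return to the coupling \eqref{mass}. In the interior of the core the potential $\mathcal A$ exists, and charged matter couples to it in the usual way:
\begin{equation}
S_{\rm int}=\int d^4x\,dy\,\varrho(y)\,j^\mu(x)\mathcal A_\mu,\qquad \partial_\mu j^\mu=0,\qquad\int\varrho\,dy=1 .
\end{equation}
We take the profile $\varrho$ to be smooth, with compact support in the interior of $Z$. The source changes only the first of Eqs.~\eqref{system}, which becomes
\begin{equation}
d{\star X}=\star D_1E+\hat\varrho\star j,\qquad \hat\varrho=(\varrho,0)\in\cH .
\end{equation}

Let $N=1$. The overlap of $\hat\varrho$ with the normalized zero mode is $e_4\int\varrho\chi_0\,dy=e_4$ for every profile, because $\chi_0=1$ on the core. This is the charge universality emphasized in ref.~\cite{DR}. The vector $\hat\varrho$ is orthogonal to the range of $D_2$, so the second massive family is not excited. The first family has the source $\sigma j$, with $\sigma=U_1^*\hat\varrho$. Adding the Coulomb and Yukawa potentials of the 4D fields, we obtain for two static charges
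\begin{equation}
\mathcal V(r)=\frac{q_1q_2}{4\pi r}\Big[e_4^2+\big\langle\sigma_1,e^{-rM_1}\sigma_2\big\rangle\Big]. \label{V}
\end{equation}
For $N>1$ and two charges in the same component of $Z$, the only change is that $e_4^2$ is the sum of the squares of the values of the orthonormal zero modes on that component.

We now prove that \emph{the second term in Eq.~\eqref{V} is $O(r^{-2\gamma})$ for every $\gamma<\nu$}. Let $T=-\partial_y^2+w$. The proof rests on the following fact.

\medskip\noindent
\emph{If $|\kappa|<\nu$ and $h$ is continuous with $h=O(a^\kappa)$, then $Tv=h$ has a solution with $|v|+|v'|=O(a^\kappa)$.}
\medskip

Indeed, $Ta^\kappa=(w-\kappa^2\alpha'^2-\kappa\alpha'')a^\kappa$, and the bracket tends to $(\nu^2-\kappa^2)k_\pm^2>0$. So $a^\kappa$ is a strict supersolution on two outer half-lines. The maximum principle, applied on growing finite intervals, gives on each half-line a solution of $Tv=h$ that is $O(a^\kappa)$. The same argument, with an exponent between $\max(\kappa,0)$ and $\nu$, gives nonzero solutions $v_\pm$ of $Tv=0$ that decay at $\pm\infty$ and are $O(a^\kappa)$ there. Continue all these solutions to the whole line. The $v_\pm$ are independent, since a solution decaying at both ends would have $\int(v'^2+wv^2)\,dy=0$. By adding multiples of $v_\pm$ we can therefore make the two inhomogeneous solutions coincide. Finally $v''=wv-h=O(a^\kappa)$, and this gives $v'=O(a^\kappa)$ because $\alpha'$ is bounded.

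It suffices to treat $0<\gamma<\nu$ with $\gamma$ not an odd integer. Let $n\geq1$ be the smallest integer with $2n>\gamma+1$. The function
\begin{equation}
v_0=M_1\sigma=D_1^*\hat\varrho=-a^2\varrho'
\end{equation}
has compact support. We solve $Tv_l=a^{-2}v_{l-1}$ successively, with
\begin{equation}
|v_l|+|v_l'|=O(a^{\gamma+2-2l}),\qquad l=1,\dots,n. \label{vl}
\end{equation}
All these exponents lie in $(-\nu,\nu)$. This is clear for $n=1$. For $n\geq2$ they lie in $(-1,\gamma]$, and $\nu>\gamma>1$. For $l<n$ we have $\gamma+1-2l>0$, so $v_l\in\cH_1$ and $v_l'\in L^2$. It follows that $v_0=M_1^{2n-2}v_{n-1}$.

For small $m>0$ let $\theta=\vartheta(a/m)$, where $\vartheta$ is smooth, equal to $0$ on $[0,1]$ and equal to $1$ on $[2,\infty)$. Then $\theta$ has compact support, and $\theta'$ and $\theta''$ are bounded uniformly in $m$. We have
\begin{equation}
v_{n-1}=M_1^2(\theta v_n)+s,\qquad s=(1-\theta)v_{n-1}+a^2(2\theta'v_n'+\theta''v_n).
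\end{equation}
The remainder $s$ is supported where $a\leq2m$, and it is $O(a^{\gamma+4-2n})$. Since $|\alpha'|$ is bounded below at large $|y|$, the $\cH_1$ norms satisfy
\begin{align}
\|\theta v_n\|^2&\leq C\int_{a\geq m}a^{2(\gamma+1-2n)}dy\leq C'm^{2(\gamma+1-2n)},\\
\|s\|^2&\leq C\int_{a\leq2m}a^{2(\gamma+3-2n)}dy\leq C'm^{2(\gamma+3-2n)}.
\end{align}
Let $Q_m$ be the spectral projection of $M_1$ onto $[0,m]$. These estimates give
\begin{equation}
\|Q_mv_0\|\leq m^{2n}\|\theta v_n\|+m^{2n-2}\|s\|=O(m^{\gamma+1}).
\end{equation}
Because $M_1$ has no kernel, a sum over dyadic intervals of mass yields
\begin{equation}
\|Q_m\sigma\|^2\leq\sum_{l\geq0}\big(2^{-l-1}m\big)^{-2}\,\|Q_{2^{-l}m}v_0\|^2=O(m^{2\gamma}).
\end{equation}
Consequently
\begin{equation}
\langle\sigma,e^{-rM_1}\sigma\rangle=r\int_0^\infty e^{-rm}\|Q_m\sigma\|^2dm=O(r^{-2\gamma}).
\end{equation}
The Cauchy-Schwarz inequality extends this to two different profiles, and (iii) is proved.

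In the RS-II limit the potential can be found exactly. For a source of spacelike momentum $p$ we put $F=dA$, $P=dY$, $E=p^2Y$ and $B=0$, with transverse one-forms $A$ and $Y$. The field equations become
\begin{equation}
A'=(w+p^2a^{-2})Y,\qquad p^2(A-Y')=\varrho\,j .
\end{equation}
These have a regular thin limit, in which $w=\nu^2k^2$, $a=e^{-k|y|}$ and $\varrho=\delta(y)$. Then $A$ is continuous, $Y$ jumps by $-j/p^2$, and the decaying solution is $Y\propto\mathrm{sgn}(y)K_\nu(pe^{k|y|}/k)$. On the brane,
\begin{equation}
A(p,0)=\left[\frac{\nu k}{2p^2}+\frac{K_{\nu-1}(p/k)}{2p\,K_\nu(p/k)}\right]j(p).
\end{equation}
The residue at the massless pole agrees with Eq.~\eqref{RS}. For $x>0$ and $\nu>0$ there is the representation \cite{Grosswald,Ismail}
\begin{equation}
\frac{K_{\nu-1}(x)}{xK_\nu(x)}=\frac4{\pi^2}\int_0^\infty\frac{dt}{t\,(x^2+t^2)\,[J_\nu^2(t)+Y_\nu^2(t)]},
\end{equation}
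where $J_\nu$ and $Y_\nu$ are the Bessel functions. It gives
\begin{equation}
\mathcal V(r)=\frac{e_4^2q_1q_2}{4\pi r}\left[1+\frac{4}{\pi^2\nu}\int_0^\infty\frac{e^{-tkr}\,dt}{t\,[J_\nu^2(t)+Y_\nu^2(t)]}\right].
\end{equation}
Using $J_\nu^2+Y_\nu^2\sim\pi^{-2}\Gamma(\nu)^2(2/t)^{2\nu}$ at small $t$, we find that for $kr\to\infty$ the relative correction is asymptotic to
\begin{equation}
\frac{2\,\Gamma(\nu+\frac12)}{\sqrt\pi\,\Gamma(\nu+1)}\,(kr)^{-2\nu}.
\end{equation}
The limiting exponent $2\nu$ in (iii) is thus attained in the RS-II model.

\section{Conclusion}

We have localized the $U(1)$ gauge field by giving a non-negative, curvature-dependent mass to its dual potential. The scalar curvature changes sign on every flat brane in asymptotic $AdS_5$ spacetime. The brane therefore always contains a layer of ordinary Maxwell theory, and each such layer carries one exactly massless photon.

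The method of ref.~\cite{ZXZ} requires the coefficient $1/16$, and its stability proof covers the transverse modes. Here the coefficient is arbitrary, gauge invariance is exact in the core, and all polarizations have positive energy. In contrast with the kinetic couplings, the action does not degenerate at infinity and does not depend on the $AdS$ radii. The long-distance force is Coulombic, with universal charges and a bound on the correction whose exponent depends only on $\xi$.

Our results concern the classical, linear, Abelian theory with charges in the core. We have not derived the mass term from a microscopic model or studied quantum corrections to it. Nor have we treated the back-reaction on the metric at second order in the fields, which is the subject of the consistency conditions of refs.~\cite{FAL2,End}.

\end{document}
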